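# Cohesiveness without Σ⁰₂ bounding: separating COH, CRT²₂ and CADS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschfeldt and Shore asked whether the implications COH → CRT²₂ → CADS reverse over RCA₀. We show that neither does, even in the presence of weak König's lemma and the free set theorem. We also show that the thin set theorem RT²₄,₃ does not imply Σ⁰₂ bounding. This is optimal and answers a question of Miyata and Yokoyama. Following Belanger, we treat cohesiveness as compactness one jump up, and we prove a jump inversion theorem that preserves Ramsey-theoretic structure.

## 1. Introduction

"Infinite" means unbounded. An infinite set $S$ is *stable* for $c:[\mathbb N]^2\to2$ if, for each $x\in S$, the value $c(x,y)$ is constant for all large $y\in S$. We consider the following principles.

- **COH.** For every sequence of sets $(R_i)$ there is an infinite set that, for each $i$, is almost contained in $R_i$ or in its complement.
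- **CRT²₂.** Every $c:[\mathbb N]^2\to2$ has a stable set.
- **CADS.** For every linear order $\lhd$ on $\mathbb N$, the colouring of pairs $x<y$ by the truth value of $x\lhd y$ has a stable set.
- **FS.** For every $p$ and every $g:[\mathbb N]^p\to\mathbb N$ there is an infinite $H$ such that $g(X)\notin H\setminus X$ for all $X\in[H]^p$ (see [3]).
- **$\mathrm{RT}^p_{k,\ell}$.** Every $c:[\mathbb N]^p\to k$ takes at most $\ell$ values on the $p$-subsets of some infinite set.
- **Σ⁰₂-separation.** Any two disjoint Σ⁰₂-definable sets are separated by a Δ⁰₂-definable set.

CADS is often stated as the existence of a suborder of type $\omega$, $\omega^*$ or $\omega+\omega^*$. Such a suborder is stable. Conversely, a stable suborder has one of these types after deleting at most a finite initial or final segment.

### Previous results

RCA₀ proves COH → CRT²₂ → CADS, and the three principles are equivalent over RCA₀ + BΣ⁰₂ [4, 8]. Hirschfeldt and Shore [8] left the reversals over RCA₀ open in 2007; see also [10] and the recent [1]. Fiori-Carones, Kołodziejczyk and Kowalik [6] separated CRT²₂ from COH over the weaker theory RCA₀\*, using models in which Σ⁰₁ induction fails. Sun [14] showed that WKL₀ does not prove COH for finite sequences of sets.

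Dorais, Dzhafarov, Hirst, Mileti and Shafer [5] proved that $\mathrm{RT}^2_{3,2}$ implies BΣ⁰₂. Miyata and Yokoyama [11] proved that $\forall k\,\mathrm{RT}^n_{k,m}$ implies $\mathrm B\Sigma^0_{n+1}$ for all standard $n,m\ge1$. They asked whether each $\mathrm{RT}^{n+1}_{\ell+1,\ell}$ implies $\forall k\,\mathrm{RT}^n_{k,m}$ for some standard $m$.

### New results

**Theorem 1.** There are models $\mathfrak M_1,\mathfrak M_2,\mathfrak M_3$ of WKL₀ + FS in which BΣ⁰₂, Σ⁰₂-separation and COH all fail, and such that:

1. $\mathfrak M_1$ satisfies CRT²₂. It also satisfies $\mathrm{RT}^p_{k,\ell_p}$ for all standard $p,k\ge1$, where the $\ell_p$ are standard numbers and $\ell_2=3$.
2. $\mathfrak M_2$ satisfies CADS but not CRT²₂.
3. $\mathfrak M_3$ does not satisfy CADS.

Consequently, over RCA₀:

- CRT²₂ does not imply COH, and CADS does not imply CRT²₂.
- For standard $\ell\geq 1$, the principle $\mathrm{RT}^2_{\ell+1,\ell}$ implies BΣ⁰₂ exactly when $\ell\le2$.
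- The question of Miyata and Yokoyama has a negative answer for every $n\ge1$.
- FS implies neither BΣ⁰₂ nor CADS, and so does not imply COH.

### Method

Belanger [2] showed that, over RCA₀ + BΣ⁰₂, COH is weak König's lemma for Δ⁰₂ trees. His implication from COH to Σ⁰₂-separation needs only RCA₀ [2, Lemma 4.2]. He builds models by choosing a path at the level of the jump and then inverting the jump. Towsner [15] has a related inversion theorem.

We follow this plan with a path at which compactness fails: an external path through a nonstandard finite tree that no leaf extends. Theorem 5 inverts any such path. The cohesive principles in the resulting model then reduce to finite combinatorics on the tree, and three choices of path give the three models.

The inversion uses the semiregular cuts of Kirby and Paris [9] and a density notion in the style of Paris and of Patey and Yokoyama [12].

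## 2. A Ramsey theorem for labelled arrays

This section takes place in the standard natural numbers.

Fix $h$ and $N_0,\dots,N_{h-1}\ge2$. A *word* is a sequence $w$ of length $|w|\le h$ with $w(i)<N_i$. We write $w\subseteq w'$ if $w'$ extends $w$. Let $L$ be the set of words of length $h$, and let $[w]=\{v\in L:w\subseteq v\}$.

A *kind* is a pair $(\Lambda,w)$ with $\{|w|,h\}\subseteq\Lambda\subseteq[0,h]$. If $|w|<h$, the *successors* of $w$ in this kind are the extensions of $w$ whose length is the next element of $\Lambda$.

A *$(\Lambda,w)$-array* is a finite set $A$ of numbers with a labelling $f:A\to[w]$ and a function $\delta:[A]^2\to\Lambda\setminus\{h\}$. It is defined by downward recursion on $|w|$.

- If $|w|=h$, it is a single point labelled $w$.
- Otherwise, list the successors of $w$ lexicographically as $u_1,\dots,u_d$. A *round* is a sequence $B_1<\dots<B_d$ in which $B_i$ is a $(\Lambda,u_i)$-array. The array $A$ is a union of at least two rounds, each to the right of the previous one. The arrays in these rounds are its *entries*. The functions $f$ and $\delta$ are inherited from the entries, and $\delta(x,y)=|w|$ when $x$ and $y$ lie in different entries.

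We call $w$ the *word* of $A$. The *components* of $A$ are $A$, its entries, their entries, and so on. The following facts are immediate by induction.

- Each round carries every label in $[w]$.
- The labels of $\min A$ and $\max A$ are the lexicographically first and last elements of $[w]$.
- The labels $f(x)$ and $f(y)$ agree below $\delta(x,y)$.
- If $x<y<z$, then $\delta(x,z)=\min\{\delta(x,y),\delta(y,z)\}$.
- For $j\in\Lambda$ with $j\ge|w|$, the components whose words have length $j$ partition $A$. Distinct points $x,y$ lie in the same one exactly when $\delta(x,y)\ge j$.

A *subarray* is a subset that, with the restricted $f$ and $\delta$, is an array of some kind. An *infinite array* is defined like an array, but has an $\omega$-sequence of rounds; its entries are still finite. Its *truncations* are the unions of its first $s$ rounds, for $s\ge2$.

The *type* of $\{x_1<\dots<x_p\}\subseteq A$ is
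$$\bigl(f(x_1),\dots,f(x_p);\ \delta(x_1,x_2),\dots,\delta(x_{p-1},x_p)\bigr).$$
A colouring of subsets is *canonical* on $A$ if subsets of $A$ of the same type have the same colour.

We define *large* classes of $(\Lambda,w)$-arrays by downward recursion on $|w|$. If $|w|=h$, only the class of all such arrays is large. Otherwise, a *system* $\mathbf Q$ assigns to each successor $u$ a large class $\mathcal Q_u$ of $(\Lambda,u)$-arrays. A *$\mathbf Q$-array* is one whose entries lie in these classes. A class $\mathcal P$ is large if, for some system $\mathbf Q$, every infinite $\mathbf Q$-array has all sufficiently long truncations in $\mathcal P$.

**Lemma 2.**

(a) The class of all arrays of a given kind is large. Large classes of that kind are closed under superclasses and finite intersections, and have members with arbitrarily large minimum.

(b) If $\mathcal P_0,\mathcal P_1,\dots$ are large of the same kind, so is $\{A:A\in\mathcal P_a\text{ for all }a\le\min A\}$.

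(c) Let $(\Lambda,w)$ and $(\Lambda',w')$ be kinds with $\Lambda'\subseteq\Lambda$ and $w\subseteq w'$. If $\mathcal P$ is a large class of $(\Lambda',w')$-arrays, then the $(\Lambda,w)$-arrays with a subarray in $\mathcal P$ form a large class.

*Proof.* We use downward induction on $|w|$. The case $|w|=h$ is trivial, and (a) follows directly from the definition.

For (b), apply the same diagonal intersection to the witnessing systems. Consider an infinite array for the resulting system, with minimum $b$. All its entries have minimum at least $b$, so it is an array for the systems witnessing $\mathcal P_0,\dots,\mathcal P_b$. Its long truncations therefore lie in all these classes.

For (c), suppose first that $w\ne w'$. Apply the induction hypothesis to the successor $u\subseteq w'$, and note that a subarray of an entry is a subarray of the whole.

Now suppose $w=w'$, and let $\mathbf Q$ witness that $\mathcal P$ is large. For each $\Lambda$-successor $u$, consider the $(\Lambda,u)$-arrays that have a subarray in $\mathcal Q_{u'}$ for every $\Lambda'$-successor $u'\supseteq u$ of $w$. They form a large class, by induction and (a). From an infinite array with such entries we can extract an infinite $\mathbf Q$-array, taking each new entry from a different old entry so that $\delta$ is preserved. Some truncation of the new array lies in $\mathcal P$, and it is a subarray of every long truncation of the old one. ∎

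For a class $\mathcal P$ of $(\Lambda,w)$-arrays, let $R(\mathcal P,p,K)$ be the class of $(\Lambda,w)$-arrays $A$ such that every $c:[A]^{\le p}\to K$ is canonical on some subarray in $\mathcal P$.

**Lemma 3.** If $\mathcal P$ is large and $K\ge1$, then $R(\mathcal P,p,K)$ is large.

*Proof.* We use downward induction on $|w|$, the case $|w|=h$ being trivial. For $|w|<h$ we first prove the following claim by induction on $p$.

*Claim.* For all $K$ and $\mathbf Q$ there is a system $\mathbf Q'$ such that every $K$-colouring of the subsets of size at most $p$ of an infinite $\mathbf Q'$-array is canonical on some infinite $\mathbf Q$-subarray.

For $p=0$, take $\mathbf Q'=\mathbf Q$. For $p>0$, let $T$ be the number of types of sets of size at most $p$. Obtain $\mathbf Q''$ from the claim for $p-1$, $K^T$ and $\mathbf Q$. Put
$$\mathcal Q'_u=\{B: B\in R(\mathcal Q''_u,p,K^{2^a})\text{ for all }a\le\min B\}.$$
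This class is large by the outer induction hypothesis and Lemma 2(b).

Let $c$ colour an infinite $\mathbf Q'$-array. In each entry $B$, colour $Y\in[B]^{\le p}$ by the function $X\mapsto c(X\cup Y)$. Here $X$ ranges over sets of points from earlier entries, and the value is $0$ if $|X\cup Y|>p$. There are at most $K^{2^{\min B}}$ such functions. Replace $B$ by a subarray in the appropriate $\mathcal Q''_u$ on which this colouring is canonical. Now $c(X\cup Y)$ depends only on $X$, the entry $B$, and the type of $Y$.

Next select entries one at a time, from left to right, with their words in the required cyclic order. Maintain an infinite set of candidate entries for each successor $u$. Before each selection, thin the candidates so that, for every set $X$ of points already selected, the partial map
$$\operatorname{type}(Y)\mapsto c(X\cup Y)$$
is the same for all candidates with the same word. This is possible because there are finitely many such $X$ and finitely many such maps.

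The type of a nonempty subset of an entry determines the word of that entry. So we obtain an infinite $\mathbf Q''$-array and a $K^T$-colouring $c'$ of its subsets of size less than $p$ such that
$$c(X\cup Y)=c'(X)(\operatorname{type}Y)$$
whenever $|X\cup Y|\le p$ and $Y\ne\emptyset$ lies in one entry, to the right of all entries meeting $X$.

Pass to an infinite $\mathbf Q$-subarray on which $c'$ is canonical. Write a nonempty set $Z$ in it as $X\cup Y$, where $Y$ is the part of $Z$ in the last entry it meets. The type of $Z$ determines the types of $X$ and $Y$, and hence determines $c(Z)$. This proves the claim.

Now let $\mathbf Q$ witness that $\mathcal P$ is large, and take $\mathbf Q'$ from the claim. Suppose some infinite $\mathbf Q'$-array had infinitely many truncations outside $R(\mathcal P,p,K)$. König's lemma would give a colouring of it that is canonical on no subarray in $\mathcal P$. But the claim gives an infinite canonical $\mathbf Q$-subarray, whose long truncations lie in $\mathcal P$. ∎

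Every array is *$0$-dense*. A $(\Lambda,w)$-array $A$ with minimum $a$ is *$(k+1)$-dense* if the following holds. Suppose we are given a kind $(\Lambda',w')$ with $\Lambda'\subseteq\Lambda$ and $w'\supsetneq w$, a colouring $c:[A]^{\le a}\to a$, and a set $E$ of at most $a$ numbers. Then $A$ has a $k$-dense $(\Lambda',w')$-subarray $B$ such that:

- $c$ is canonical on $B$;
- $[\min B,\max B]\cap E=\emptyset$;
- $B$ lies to the right of the first round of $A$.

Density is a computable property of $h$, $(N_i)$, $k$, the kind and the array.

**Lemma 4.** For every $k$, the $k$-dense arrays of each kind form a large class.

*Proof.* We use induction on $k$. The condition is vacuous when $|w|=h$, so assume $|w|<h$. Fix $a$, $\Lambda'$ and $w'$, and let $u\subseteq w'$ be a successor of $w$.

Let $\mathcal Q$ be the class of $(\Lambda,u)$-arrays in which every $a$-colouring of the subsets of size at most $a$ is canonical on a $k$-dense $(\Lambda',w')$-subarray. It is large by the induction hypothesis, Lemma 3 and Lemma 2(c).

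Hence the $(\Lambda,w)$-arrays that have at least $a+2$ rounds, and whose entries with word $u$ all lie in $\mathcal Q$, form a large class. If $|E|\le a$, one of these entries lies outside the first round and spans an interval missing $E$. Finally, intersect over the finitely many $(\Lambda',w')$ and apply Lemma 2(b) to $a$. ∎

## 3. Inverting a gap

Fix a countable nonstandard model $M$ of true arithmetic. We write $\omega$ for its standard part, and the indices $m,n$ range over $\omega$.

A proper cut $I$ of $M$ is *semiregular* if $E\cap I$ is bounded in $I$ for every $M$-finite set $E$ with $|E|\in I$. Let $\mathrm{Cod}(M/I)$ consist of the sets $E\cap I$ with $E$ an $M$-finite set. We use the standard fact that
$$(I,\mathrm{Cod}(M/I))\models\mathrm{WKL}_0$$
whenever $I$ is semiregular [9; 13, §IX.3].

Take $h$ and $(N_i)_{i<h}$ in $M$, and interpret words and finite arrays in $M$. A *gap* is an external sequence of words
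$$w_0\subsetneq w_1\subsetneq\cdots$$
such that no word extends all of them. An $M$-finite set $V\subseteq L$ is *positive* if it meets every $[w_m]$.

**Theorem 5.** For every gap there are a semiregular cut $I$ containing $h$ and a code for the set of words, a sequence of $M$-finite $(\Lambda_n,w_n)$-arrays $A_n$, each a subarray of the previous one, and an $M$-finite extension $f:[0,\max A_0]\to L$ of the labelling of $A_0$, with the following properties. Put $\mathfrak M=(I,\mathrm{Cod}(M/I))$.

1. For every $m$, we have $f(x)\in[w_m]$ for all large $x\in I$.
2. If $V$ is positive, then each $A_n\cap f^{-1}(V)\cap I$ is unbounded in $I$.
3. Every $M$-finite $c:[A_0]^{\le p}\to K$ with $p,K\in I$ is canonical on $A_n$ for all large $n$.
4. If an $M$-finite set $H$ contains $|w_m|$ for all large $m$, then $\delta([A_n]^2)\subseteq H$ for all large $n$.
5. The bounded Σ⁰₂-definable sets of $\mathfrak M$ are exactly the sets $\bigcup_m D(w_m)$, where $D$ is an $M$-finite $\subseteq$-increasing map from words to subsets of some $[0,K)$ with $K\in I$.
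6. For every unbounded set $C$ of $\mathfrak M$ there is a positive $V$ such that, for each $z\in I$ and all large $m$,
$$V\cap[w_m]\subseteq f(C\setminus[0,z)).$$

Property 5 is the sense in which the jump has been inverted: the bounded Σ⁰₂ sets are those enumerated along the prescribed path.

*Proof.* **Construction.** The existence of a gap implies that $h$ is nonstandard. Lemmas 2(a) and 4 show that dense arrays with arbitrarily large minimum exist. This is an arithmetical statement, so it holds in $M$. Let $\Lambda_0=[0,h]$, and let $A_0$ be an $h$-dense $(\Lambda_0,w_0)$-array whose minimum exceeds $h$ and a code for the set of words.

List all triples $(c_m,E_m,H_m)$, each infinitely often, where $c_m$ is an $M$-finite colouring of some $[A_0]^{\le p}$ and $E_m,H_m$ are $M$-finite sets.

Suppose $A_m$ is $(h-m)$-dense and $\Lambda_m$ contains $|w_n|$ for all $n\ge m$. Write $a_m=\min A_m$ and $b_m=\max A_m$. If $H_m$ contains $|w_n|$ for all $n>m$, put $\Lambda_{m+1}=\Lambda_m\cap(H_m\cup\{h\})$. Otherwise put $\Lambda_{m+1}=\Lambda_m$. By density, choose an $(h-m-1)$-dense $(\Lambda_{m+1},w_{m+1})$-subarray $A_{m+1}$, to the right of the first round of $A_m$, such that:

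- $c_m$ is canonical on $A_{m+1}$, provided its arity and number of colours are at most $a_m$;
- $[a_{m+1},b_{m+1}]$ misses $E_m$, provided $|E_m|\le a_m$.

Let $I=\{x:x\le a_m\text{ for some }m\}$. The $a_m$ increase strictly, and every $b_m$ lies above $I$. By construction, for every $M$-finite $E$,
$$|E|\in I\quad\Longrightarrow\quad E\cap[a_m,b_m]=\emptyset\text{ for all large }m.\tag{$*$}$$
So $I$ is semiregular. Applying $(*)$ to singletons shows that every element above $I$ exceeds some $b_m$.

**Properties 1–4.** For $x\le b_0$, let $f(x)$ be the label of the least point of $A_0$ that is at least $x$. Since $\delta(a_m,b_m)=|w_m|$, we have $f([a_m,b_m])\subseteq[w_m]$. This gives property 1. The first round of $A_m$ lies in $[a_m,a_{m+1})$ and carries every label in $[w_m]$, which gives property 2. Properties 3 and 4 hold by construction.

For the remaining properties we need a claim.

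*Claim.* Let $K\in I$. Let $c$ be an $M$-finite map assigning a set $c(x,y)\subseteq[0,K)$ to each pair $x<y\le b_0$. Suppose that enlarging the interval $[x,y]$ can only enlarge $c(x,y)$. Then there is an $M$-finite $\subseteq$-decreasing map $F$ on words with $F(w_m)=c(a_m,b_m)$ for all large $m$.

Since $2^K\in I$, the map $c$ is canonical on some $A_n$. Let $F(w)$ be the intersection of the sets $c(\min B,\max B)$, over all non-singleton components $B$ of $A_n$ whose word is an initial segment of $w$. The empty intersection is $[0,K)$.

The type of $\{\min B,\max B\}$ depends only on the word of $B$. So in computing $F(w_m)$ for $m\ge n$, we may use only components containing $A_m$. Each of these contributes a superset of $c(a_m,b_m)$. The one with word $w_m$ contributes exactly $c(a_m,b_m)$, because its endpoints have the same type as $\{a_m,b_m\}$. This proves the claim.

**Property 5.** Let $X\subseteq[0,K)$ be defined in $\mathfrak M$ by $\exists s\,\forall t\,\theta(e,s,t)$, with $\theta$ bounded. Replace the set parameters by their $M$-finite codes, and put
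$$c(x,y)=\{e<K: M\models\neg\,\exists s\le x\,\forall t\le y\ \theta(e,s,t)\}.$$
Then $X=\bigcup_m\bigl([0,K)\setminus c(a_m,b_m)\bigr)$. The inclusion $\supseteq$ holds because $a_m\in I<b_m$. The inclusion $\subseteq$ follows from overspill, since the $b_m$ descend to $I$. Take $D(w)=[0,K)\setminus F(w)$, with $F$ from the claim.

Conversely, by property 1 and the definition of a gap, a word $w$ is an initial segment of some $w_m$ exactly when $f(x)\in[w]$ for all large $x\in I$. This condition is Σ⁰₂, and hence so is $\bigcup_mD(w_m)$.

**Property 6.** Let $C=C^*\cap I$, where $C^*\subseteq[0,b_0]$ is $M$-finite. Apply the claim to $c(x,y)=f(C^*\cap[x,y])$, and put $V_w=F(w)\cap[w]$. These sets decrease as $w$ grows, and $V_{w_m}=c(a_m,b_m)\ne\emptyset$ for large $m$.

Let $V$ be the union of the sets $V_u$, over the words $u$ that are maximal subject to $V_u\ne\emptyset$. Every $w_m$ extends to such a $u$, so $V$ is positive. Any such $u$ comparable with $w_m$ must extend it, so $V\cap[w_m]\subseteq V_{w_m}$.

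Given $z\in I$, let $E$ consist of the least elements of the nonempty sets $C^*\cap[z,b_0]\cap f^{-1}(v)$, for $v\in L$. Then $|E|\in I$. By $(*)$, for large $m$ we have $z\le a_m$ and $E\cap[a_m,b_m]=\emptyset$. So every label in $V_{w_m}$ already occurs on $C^*\cap[z,a_m)$, which is contained in $C$. ∎

**Proposition 6.** For every gap, $\mathfrak M$ satisfies WKL₀ + FS, and BΣ⁰₂, Σ⁰₂-separation and COH fail in $\mathfrak M$.

*Proof.* **Bounding.** By property 1, every fibre of $f$ is bounded in $I$. BΣ⁰₂ would give a common bound for all $|L|$ fibres, which is impossible.

**Separation.** We use a parity argument; a related one appears in [14]. Put
$$P_0=\{Q\subseteq L:\exists m\ [w_m]\cap Q=\emptyset\},\qquad P_1=\{Q\subseteq L:\exists m\ [w_m]\subseteq Q\},$$
where $Q$ ranges over $M$-finite sets. These are disjoint bounded Σ⁰₂ sets, by property 5. A Δ⁰₂ separation would partition the subsets of $L$ into two sets
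$$X_i=\bigcup_mD_i(w_m)\supseteq P_i\qquad(i=0,1),$$
with $D_i$ as in property 5.

Call a word $w$ *sound* if every $Q\in D_1(w)$ meets $[w]$ and no $Q\in D_0(w)$ contains $[w]$. Each $w_m$ is sound. Inside $M$, list the maximal sound words from left to right as $u_0,u_1,\dots$, and let $Q$ be the union of the $[u_s]$ with $s$ even.

For some $i$ and $m$ we have $Q\in D_i(w_m)$. The words $u_s$ extending $w_m$ have consecutive indices. There are at least two of them, since a unique one would extend every $w_n$. So $Q\in D_i(u_s)$ for both an even and an odd $s$. If $i=0$ the even one is unsound, and if $i=1$ the odd one is unsound. This is a contradiction.

**COH.** This fails by Belanger's lemma [2, Lemma 4.2]. Explicitly, if $C$ were cohesive for the finite sequence $(f^{-1}(Q))_{Q\subseteq L}$, then $\{Q:C\subseteq^*f^{-1}(Q)\}$ would be a Δ⁰₂ set separating $P_1$ from $P_0$.

**Free sets.** Let $g:[I]^p\to I$ be a function of $\mathfrak M$, with $p\in I$. Let the $M$-finite set $\Gamma$ code its graph. Colour each $Z=\{z_0<\dots<z_p\}\subseteq A_0$ by
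$$\{i\le p:(Z\setminus\{z_i\},z_i)\in\Gamma\}.$$
This colouring is canonical on some $A_n$.

Call a component of $A_n$ *bottom* if its entries are single points. Let $H$ be the set of minima of the bottom components. For $m\ge n$, the words of bottom components have length at least $|w_{m+1}|>|w_m|$. So the first round of $A_m$ meets at least two bottom components. Hence $H\cap I$ is unbounded in $I$.

Suppose $X$ is a $p$-subset of $H\cap I$ in $\mathfrak M$, and $z=g(X)\in H\setminus X$. Let $z'$ be the first point of the second round of the bottom component of $z$. Then $z'\in I$, since it precedes the next element of $H$. Also $f(z')=f(z)$, and $X$ misses this component. So $X\cup\{z\}$ and $X\cup\{z'\}$ have the same type, with $z$ and $z'$ in the same position. Canonicity gives $g(X)=z'$, a contradiction. ∎

## 4. The first model

Take $h$ nonstandard and all $N_i=2$.

An *embedding* of height $r$ into height $R$ is a pair $(\pi,\mu)$ of strictly increasing maps $\pi:\{0,1\}^r\to\{0,1\}^R$ and $\mu:[0,r)\to[0,R)$, with words ordered lexicographically, such that for all $i<r$,
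$$u{\restriction}i=v{\restriction}i\iff\pi(u){\restriction}\mu(i)=\pi(v){\restriction}\mu(i).$$
Embeddings compose. The *stem* of an embedding is the common value of $\pi(u){\restriction}\mu(0)$.

A *$p$-pattern* of height $r$ is a tuple $(v_1,\dots,v_p;i_1,\dots,i_{p-1})$ with $v_s\in\{0,1\}^r$, $i_s<r$ and $v_s{\restriction}i_s=v_{s+1}{\restriction}i_s$. Embeddings act on patterns coordinatewise. The type of a $p$-subset of an array is a pattern of height $h$.

A *$q$-parameter word* of length $R$ is a word of length $R$ over $\{0,1,x_0,\dots,x_{q-1}\}$ in which every variable occurs, with first occurrences in order. It gives an embedding of height $q$ into height $R$: the map $\pi$ is substitution, and $\mu(i)$ is the first position of $x_i$. We use the following theorem.

**Graham–Rothschild theorem [7].** Let $q\le r$ and $k$ be given, and let $R$ be sufficiently large. For every $k$-colouring of the $q$-parameter words of length $R$, there is an $r$-parameter word $W$ of length $R$ such that all words $W\circ U$, with $U$ a $q$-parameter word of length $r$, have the same colour.

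**Lemma 7.** For each $p\ge1$ there is $\ell_p$ with the following property. Let $k,r\ge1$, and let $R$ be sufficiently large. For every $k$-colouring $G$ of the $p$-patterns of height $R$, there is an embedding $e$ of height $r$ into height $R$ such that $G\circ e$ takes at most $\ell_p$ values.

For $p=2$, we can make $(G\circ e)(u,v;i)$ depend only on whether $u<v$, $u=v$ or $u>v$. So we may take $\ell_2=3$.

*Proof.* Let $q_0=2^p+p$. For $1\le q\le q_0$, colour each $q$-parameter word $U$ of length $R$ by the function $G\circ U$ on patterns of height $q$. Repeated use of the Graham–Rothschild theorem gives a $3r$-parameter word $W$ such that, for each such $q$, the function $G\circ W\circ U$ is the same for all $q$-parameter words $U$ of length $3r$.

Every pattern of height $3r$ is the image, under some such $U$, of a pattern of height at most $q_0$. To see this, give each of the positions $i_s$ its own variable, and use one variable for each column $(v_1(t),\dots,v_p(t))$ that occurs at the other positions $t$. So the number of values of $G\circ W$ is at most the number of $p$-patterns of height at most $q_0$. This bound depends only on $p$.

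Let $e=W\circ Z$, where $Z$ is the embedding with $\mu(i)=3i$ that replaces each letter $0$ by $001$ and each letter $1$ by $010$.

For $p=2$, consider a pattern $(u,v;i)$ with $u<v$. Form $U$ by putting

- $x_0$ at position $3i$;
- $x_1$ wherever $(Zu,Zv)$ has column $(0,1)$;
- $x_2$ wherever it has column $(1,0)$;
- the common letter at all other positions.

Then $U$ is a 3-parameter word, and $Z(u,v;i)=U(001,010;0)$. Similarly, if $u>v$ then $Z(u,v;i)$ is an image of $(010,001;0)$. If $u=v$, it is an image of $(0,0;0)$ under a 1-parameter word. In each case the colour is determined. ∎

**The gap.** List all $M$-finite colourings $G_m$ of the $p$-patterns of height $h$ with $k$ colours, for standard $p$ and $k$. Also list $L$ as $v_0,v_1,\dots$.

We build $M$-finite embeddings $e_m=(\pi_m,\mu_m)$ of nonstandard height into height $h$, starting with the identity. Let $w_m$ be the stem of $e_m$.

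Given $e_m$, apply Lemma 7 in $M$ to $G_m\circ e_m$. Its conclusion holds for every standard $r$, and so by overspill for some nonstandard $r$. Compose $e_m$ with the resulting embedding. Then compose with one of the two embeddings given by $v\mapsto\varepsilon v$ and $i\mapsto i+1$, for $\varepsilon\in\{0,1\}$. These give two distinct, longer stems of equal length. Choose one that is not an initial segment of $v_m$, and call the result $e_{m+1}$.

The sequence $(w_m)$ is a gap. For each $m$, the range of $\pi_m$ is positive, and the range of $\mu_m$ contains $|w_n|$ for all $n\ge m$. Let $\mathfrak M_1$ be the model given by Theorem 5.

**Proof of Theorem 1(1).** Let $c:[I]^p\to k$ be in $\mathfrak M_1$, with $p,k$ standard, and extend it to an $M$-finite colouring. By property 3, there is $m$ such that $c(X)=G_m(\operatorname{type}X)$ on $[A_n]^p$ for all large $n$. By property 4, we may choose such an $n$ with $\delta([A_n]^2)\subseteq\operatorname{ran}\mu_{m+1}$. By property 2, the set
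$$S=A_n\cap f^{-1}(\operatorname{ran}\pi_{m+1})\cap I$$
is unbounded. The type of each $p$-subset of $S$ is the image of a pattern under $e_{m+1}$. So $c$ takes at most $\ell_p$ values on $[S]^p$.

When $p=2$, the colour $c(x,y)$ for $x<y$ in $S$ depends only on the lexicographic comparison of $f(x)$ with $f(y)$. Fix $x\in S$, and take $t\in\omega$ with $f(x)\notin[w_t]$. All of $[w_t]$ lies on one side of $f(x)$, and $f(y)\in[w_t]$ for all large $y\in I$. Hence $S$ is stable, and CRT²₂ holds. ∎

## 5. The second and third models

The next lemma gives a way to refute stability.

**Lemma 8.** Fix a gap and an $M$-finite $G:L^2\to2$. Suppose every positive $V$ contains some $u$ such that $G(u,\cdot)$ is nonconstant on every $V\cap[w_m]$. Then $c(x,y)=G(f(x),f(y))$ has no stable set in $\mathfrak M$.

*Proof.* Let $C$ be an unbounded set of $\mathfrak M$, and take $V$ from property 6. After intersecting $V$ with some $[w_m]$, we may assume $V\subseteq f(C)$. Take $u\in V$ as in the hypothesis, and $x\in C$ with $f(x)=u$. By property 6, $c(x,\cdot)$ takes both values on every tail of $C$. ∎

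A *tree with stem $w$* is an $M$-finite set of words that contains $w$, is closed under initial segments, has all its nodes comparable with $w$, and has all its maximal nodes in $L$. It is *$q$-branching* if every nonmaximal node extending $w$ has at least $q$ children. Its *height* is $h-|w|$. Subtrees keep the same stem unless we say otherwise.

We use two standard facts about bushy trees. Both follow by induction on the height.

**(B1)** If the leaves of an $(a+b)$-branching tree are coloured red and blue, there is an $a$-branching subtree with red leaves or a $b$-branching subtree with blue leaves.

**(B2)** Suppose the nodes of length $j$ are coloured with $K$ colours, and each node of length $i$, for $|w|\le i<j$, has at least $Kq_i$ children. Then there is a subtree in which those nodes have at least $q_i$ children and all nodes of length $j$ have one colour. Nothing need be removed above the retained nodes of length $j$.

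Both gaps are obtained from trees $T_0\supseteq T_1\supseteq\cdots$ with stems $w_m$ of standard length, where $T_0$ is the tree of all words. List the $M$-finite subsets of $L$ as $V_m$, and the elements of $L$ as $v_m$.

Each stage $m$ ends by lengthening the stem by one letter so that it is not an initial segment of $v_m$. This makes $(w_m)$ a gap.

Before that, we treat $V_m$ in the current tree $T$. If some node of $T$ of standard length has no extension in $V_m$, we extend the stem to pass through that node. Then $V_m$ will not be positive. Otherwise, overspill gives a nonstandard $j<h$ such that
$$\text{every node of $T$ of length $j+1$ has an extension in }V_m.\tag{$\dagger$}$$
In this case we shall find $u\in V_m$ and shrink $T$ so that
$$G(u,\cdot)\text{ is nonconstant on }V_m\cap[w]\text{ for every remaining node $w$ of length }j.\tag{$\ddagger$}$$
Every later stem extends to such a node, so the hypothesis of Lemma 8 will hold.

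### 5.1. CADS without CRT²₂

The separation rests on a difference in growth rates. Linear orders can be made homogeneous between branches at polynomial cost, while random colourings have only logarithmic homogeneous rectangles.

Two sets are *separated* in a linear order if one entirely precedes the other.

**Lemma 9.** Suppose $t\ge1$ linear orders are given on the leaves of a $q^{tr}$-branching tree of height $r$. Then there is a $q$-branching subtree in which the sets of leaves above any two incomparable nodes are separated in every one of the orders.

*Proof.* First consider one order and $q$ trees with disjoint sets of leaves, each $qQ$-branching. Take the shortest initial segment of the order that contains all leaves of a $Q$-branching subtree of one of them, and keep that subtree. By minimality, the segment contains no such subtree of any of the others. By (B1), each of the others has a $(q-1)Q$-branching subtree with leaves beyond the segment. Repeating this gives $Q$-branching subtrees of all $q$ trees, with pairwise separated sets of leaves.

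Now use induction on $r$, the case $r=0$ being trivial. Keep $q$ children of the stem. Apply the previous paragraph to the trees above them, once for each order. The resulting trees are $q^{t(r-1)}$-branching, so the induction hypothesis applies to each. ∎

Take $h$ nonstandard, put $d=h^2$, and let every $N_i$ be $2^{d^h}$. Put $\lambda=\log_2|L|=hd^h$ and $s=3\lambda$.

In $M$ there is a $G:L^2\to2$ that is nonconstant on every $s\times s$ rectangle. This is Erdős's counting argument: the proportion of colourings that fail is at most
$$2\,|L|^{2s}\,2^{-s^2}=2^{1-3\lambda^2}<1.$$

Let $q_n=2^{d^{h-n}}$ for $n\in\omega$. Then $q_n=q_{n+1}^{\,d}$. Also $q_n\ge2s$, because
$$2s=6hd^h\le d^{h+1}\le (d^{h-n})^2\le q_n.$$
In particular, $q_n\ge 2s\,q_{n+1}$.

**The gap.** List all $M$-finite sequences of $h$ linear orders on $L$. At stage $m$, the tree $T_m$ is $q_{2m}$-branching. Apply Lemma 9 to the $m$th sequence of orders, obtaining a $q_{2m+1}$-branching subtree $T$.

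Now treat $V_m$, and suppose $(\dagger)$ holds. For each node $w$ of $T$ of length $j$, we have $|V_m\cap[w]|\ge2s$. By the choice of $G$, fewer than $2s$ words $u$ make $G(u,\cdot)$ constant on this set.

Fix $2s$ elements of $V_m$. Colour each such node $w$ by one of these elements $u$ for which $G(u,\cdot)$ is nonconstant on $V_m\cap[w]$. Then (B2) gives a $q_{2m+2}$-branching subtree satisfying $(\ddagger)$.

Let $\mathfrak M_2$ be the model obtained from this gap.

**Proof of Theorem 1(2).** CRT²₂ fails by Lemma 8.

Let $\lhd$ be a linear order on $I$ in $\mathfrak M_2$. By overspill, its code defines a linear order on an initial segment reaching beyond $I$. So $\lhd$ extends to an $M$-finite linear order on $[0,\max A_0]$. Its colouring is canonical on some $A_n$.

For each word $w$ of a non-singleton component of $A_n$, fix one component with that word. For $j=|w|$ and $v\in[w]$, let $\xi_j(v)$ and $\eta_j(v)$ be points labelled $v$ in its first and second rounds respectively. Make these choices inside $M$, and extend them arbitrarily to maps $\xi_j,\eta_j:L\to A_0$ for all $j<h$. For $x<y$ in $A_n$ and $j=\delta(x,y)$, equality of types gives
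$$x\lhd y\iff\xi_j(f(x))\lhd\eta_j(f(y)).$$

Let $\prec_j$ order $L$ by comparing $\eta_j$-values under $\lhd$, breaking ties lexicographically. The sequence $(\prec_j)_{j<h}$ was treated at some stage $m$. Let $V$ be the set of leaves of $T_{m+1}$. It is positive, so $S=A_n\cap f^{-1}(V)\cap I$ is unbounded.

Fix $x\in S$. For $y>x$ in $S$, the value $\delta(x,y)$ is nonincreasing in $y$. By Σ⁰₁ induction in $\mathfrak M_2$, it is eventually equal to some $j$. The set
$$F=\{v\in L:\xi_j(f(x))\lhd\eta_j(v)\}$$
is a final segment of $\prec_j$.

Consider the nodes $w\in T_{m+1}$ for which $V\cap[w]$ meets both $F$ and its complement. By separation, no two of them are incomparable. They therefore form an $M$-finite chain, which cannot contain the whole gap. So some $V\cap[w_t]$ is contained in $F$ or disjoint from it. By property 1, the truth value of $x\lhd y$ is constant for all large $y\in S$. Thus $S$ is stable, and CADS holds. ∎

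### 5.2. Free sets without CADS

Take $h$ nonstandard. By downward recursion on $i<h$, define
$$P_i=\prod_{i<t<h}N_t,\qquad N_i=3P_i^{3h}.$$
Let $\prec$ compare sequences of equal length at the *last* position where they differ. Put $G(u,v)=1$ exactly when $u\preceq v$.

**The gap.** At stage $m$, we require every node of $T_m$ of length $i$, for $|w_m|\le i<h$, to have at least $3P_i^{3(h-m)}$ children.

Suppose $(\dagger)$ holds for $T=T_m$. For each node $w$ of length $j$, choose three tails $\tau_1\prec\tau_2\prec\tau_3$ such that $w\tau_1,w\tau_2,w\tau_3\in V_m$. There are at most $P_{j-1}^3$ possible triples, and $P_{j-1}\le P_i$ for all $i<j$. So (B2) gives a subtree, with the branching required at stage $m+1$, on which the triple is constant.

Fix a remaining node $w^*$ of length $j$, and put $u=w^*\tau_2$. For every remaining node $w$ of length $j$,
$$w\tau_1\prec u\prec w\tau_3.$$
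This gives $(\ddagger)$. Let $\mathfrak M_3$ be the model obtained from this gap.

**Proof of Theorem 1(3).** Define $x\lhd y$ to hold if $f(x)\prec f(y)$, or if $f(x)=f(y)$ and $x<y$. This is a linear order on $I$ in $\mathfrak M_3$. Its colouring is $G(f(x),f(y))$, which has no stable set by Lemma 8. So CADS fails. ∎

Proposition 6 applies to all three models, so Theorem 1 is proved.
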